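\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cI}{{\cal I}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\Det}{{\rm det}}
\newcommand{\orb}{/\!/}

\begin{document}

\begin{center}
{\Large\bf Generalized Euler Index\\[2mm] for Any Compact Gauge Group}

\vskip 5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive an index theorem for $d=3$ $\cN=1$ Chern-Simons-Matter theories with any compact gauge group, any matter representation, and any invariant polynomial superpotential $W$ that has no gapless asymptotic direction. The existing theorem covers $SO(2)$, with $W$ depending on the charged fields through their norms. We show that the Witten index is an Euler integral over the region where $W$ is large and negative, each gauge orbit being weighted by the pure gauge index of its stabilizer. Equivalently, it is a finite sum of Abelian indices over holonomy saddles. The physical input is the standard semiclassical vacuum counting, and the main step is a Higgsing identity, proved for every closed subgroup of every compact Lie group. A general wall-crossing formula follows. For $SU(N)$ and $Sp(N)$, the index is obtained from that of the Cartan torus by a differential operator in the level, which depends on neither the matter nor $W$.
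\end{abstract}

\tableofcontents

\section{Motivation}

With two supercharges in three dimensions, there is no holomorphy and no continuous $R$-symmetry, and the Witten index \cite{W82} is one of very few quantities under exact control. It depends on the real superpotential $W$ through its behavior at large fields, and jumps across walls where this behavior changes. Ghim, Hwang and Yi \cite{GHY} turned this statement into an index theorem. For $SO(2)$ at level $\kappa$, with fields $\Phi_I$ of charges $q_I$ and any number of neutral fields, they found
\begin{equation}\label{GHY}
\cI=\kappa\,\Omega_{\rm neutral}+\sum_I\frac{q_I^2}{2}\sum_a n_I^{(a)}\,\sgn\big(W_I^{(a)}\big)\,.
\end{equation}
Here $\Omega_{\rm neutral}$ is the index of the neutral fields, and the $n_I^{(a)}$ are winding numbers on the domains where $W_I=\partial W/\partial|\Phi_I|^2$ has a fixed sign.

This formula has three limitations. The gauge group is $SO(2)$. The superpotential must be radial, that is, a function of the $|\Phi_I|^2$ and of the neutral fields. Finally, the derivation uses a Pfaffian identity that was checked on examples with at most three flavors. The authors also remark that they lack a gauged version of the Morse counting of \cite{Wmorse}.

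Outside this class, the index has been computed one family at a time. Witten treated the pure vector multiplet \cite{W99}, and Smilga added several kinds of matter \cite{Smilga}. Adjoint and fundamental matter were studied in \cite{BGKS,BB,GKW,CRS}, baryonic and other interactions in \cite{BK,SS}, and two-node quivers in \cite{BG}. These works list the vacua of a given $W$, and the matching of the index across a phase transition is then a combinatorial identity to be verified in each case. More systematic results exist for $\cN=2$ \cite{IS,CK}, where the form of the real superpotential is rigid. We know of no formula for a general gauge group and a general $W$.

The purpose of this paper is to give one. Let a compact Lie group $G$ act on the real scalars $x\in V$, and let $\Sigma$ be a compact model of the region where $W$ is very negative. For a polynomial with a nondegenerate leading term, $\Sigma$ is the part of the unit sphere where that term is nonpositive. We will show that
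\begin{equation}\label{main0}
\cI=\cZ_G-\int_{\Sigma/G}\cZ_{G_x}\,d\chi\,,
\end{equation}
where $G_x$ is the stabilizer of $x$, and $\cZ_H$ is the index of the pure $H$ vector multiplet, all at one common Chern-Simons level. The group may be disconnected or have any fundamental group, and no vacuum of $W$ has to be found.

The topology behind (\ref{main0}) is classical. Equivariant Morse theory \cite{Was} assigns to $W$ an element of the Euler ring of $G$ \cite{tD}, also known as the gradient degree \cite{Geba}. What has to be shown is that the Witten index is a function of this element. Different vacua carry Chern-Simons theories with different groups, often disconnected, at differently shifted levels, and their indices must obey infinitely many linear relations. We derive all of these from a level-shift identity and a Higgsing identity.

The two identities are numerical counterparts of the Thom isomorphism and of the change of groups in equivariant elliptic cohomology \cite{Groj,BET,GM}, and that theory suggested them. Its relation to ground states on a torus is discussed in \cite{BZ,DN}, its relation to level-rank duality in \cite{LY}, and a conjectural role in general $d=3$ supersymmetric theories in \cite{GKMP}. Our proofs do not use it. They use integration against the Euler characteristic over commuting tuples, in the manner of \cite{GLM}, although the invariant defined there has no level and differs from ours for continuous groups.

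Section 2 treats tori and proves the level-shift identity. Section 3 introduces the holonomy saddles of a general compact group and proves the Higgsing identity. Section 4 contains the index theorem, the wall-crossing formula, and examples. It also contains a reduction to the Cartan torus $T$, which for $SU(r+1)$ and $Sp(r)$, with Weyl group $\cW$, reads
\begin{equation}\label{Ahat0}
\cI_G(\kappa)=\frac{1}{|\cW|}\left(\frac{\partial_\kappa/2}{\sinh(\partial_\kappa/2)}\right)^{r+1}\cI_T(\kappa)\,.
\end{equation}
We will also see that the radial assumption in (\ref{GHY}) is a real restriction. Quartic $SO(2)$ theories already have indices that no radial superpotential can produce.

A few conventions are used throughout. A $G$-set is an invariant semialgebraic subset of an orthogonal representation, so its orbit space is semialgebraic too. The symbol $\chi$ is the additive Euler characteristic, with $\chi(\IR^n)=(-1)^n$. For a semialgebraic function with finitely many values, $\int f\,d\chi=\sum_c c\,\chi(f^{-1}(c))$. This integral obeys Fubini's theorem for all semialgebraic maps \cite{Viro}. Superscripts denote fixed sets, $B_0$ is the identity component of a group $B$, and $C_G$ denotes a centralizer.

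\subsection{The Theories and the Counting Rules}

A theory consists of a $G$ vector multiplet with Yang-Mills and Chern-Simons terms, real scalar multiplets in an orthogonal representation $V$, and an invariant polynomial $W$. We call $W$ {\it gapped} if $|dW|\ge\epsilon>0$ outside some ball. This is the Fredholm condition of \cite{GHY}, and we always assume it. As in that work, any loop correction that competes with the tree-level term at large fields should be included in $W$.

On $\IT^3$ a Chern-Simons term enters through a pair $\lambda=(K,\varphi)$. The level $K$ is an invariant symmetric bilinear form on $\fg$. The phase $\varphi(g)$ is the value of the term on the flat connection with commuting holonomies $g=(g_1,g_2,g_3)$, and is a locally constant, conjugation-invariant function on $\Hom(\IZ^3,G)$. Discrete torsion and spin-dependent terms are contained in $\varphi$. Our identities hold for any such pair, quantized or not, and we use the same letter for its restriction to a subgroup.

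For an orthogonal representation $U$ we define
\begin{equation}
t_U(\xi,\eta)=-\tfrac12\,\tr_U(\xi\eta)\,,\qquad
\sigma_U(g)=(-1)^{\dim U^g}\,,\qquad
\lambda-U=(K-t_U,\;\varphi\,\sigma_U)\,.
\end{equation}
A complex field of charge $q$ has $t_U=q^2$. The sign $\sigma_U$ is locally constant, as shown in Appendix A.

We label a theory by the term $\lambda$ that would remain if all matter fermions were integrated out with positive mass and all gaugini with negative mass, whatever their actual masses are. In terms of the ultraviolet level $\kappa$ of \cite{GHY,W99},
\begin{equation}\label{K}
K=\kappa+\tfrac12\,t_V-\tfrac12\,t_\fg\,.
\end{equation}
The overall sign of $(-1)^F$ is fixed by $\varphi(1,1,1)=1$ for this ultraviolet $\lambda$, which matches the convention of \cite{GHY}.

We take three standard rules from physics.

\begin{itemize}
\item[{\bf (1)}] The index is unchanged by a deformation of $W$ in a bounded region. When all critical orbits of $W$ are nondegenerate, it is the sum of the indices of the low-energy theories at these orbits \cite{W82,IS,BGKS}.

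\item[{\bf (2)}] Changing the mass of Majorana fermions in a representation $U$ from positive to negative changes $\lambda$ into $\lambda-U$. This is the parity anomaly \cite{Redlich}. The factor $\sigma_U(g)$ records one sign for each covariantly constant mode on $\IT^3$.

\item[{\bf (3)}] The index $\cZ_H(\lambda)$ of a pure $H$ vector multiplet is the Dolbeault index of the Chern-Simons line bundle of $\lambda$ on the orbifold of flat $H$ connections on $\IT^2$. This is the Born-Oppenheimer result of \cite{W99}, valid for either sign of the level, which we apply to every component of that orbifold.
\end{itemize}

We do not rederive these rules. Everything that follows is a mathematical consequence of them.

At a nondegenerate critical orbit $G/H$, the matter splits as $V=\fg/\fh\oplus N_+\oplus N_-$, with the Hessian of $W$ positive on $N_+$ and negative on $N_-$. The broken gaugini pair up with the matter fermions along $\fg/\fh$. Their mass matrix has an invertible off-diagonal block and a vanishing matter block, so it stays nondegenerate while the gaugino mass is turned off. Its negative eigenspace is therefore one copy of $\fg/\fh$, as in the reference assignment. Only $N_-$ has changed sign, and so
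\begin{equation}\label{vac}
\cI=\sum_{\text{critical orbits}}\cZ_H(\lambda-N_-)\,.
\end{equation}
Our task is to evaluate this sum without knowing its terms. In particular, we will prove that it is independent of the deformation used to make the orbits nondegenerate.

\section{Level Shifts and Euler Integrals: Abelian Theories}

\subsection{A Prototype: $SO(2)$ with One Charged Field}

Take a field $\Phi$ of charge $q$, so that $K=\kappa+q^2/2$. For $W=-|\Phi|^2$ there is one vacuum, with index $K-q^2$. For $W=|\Phi|^2-|\Phi|^4$ there are two. The origin contributes $K$, and the Higgs vacuum, a $\IZ_q$ theory with a negative radial mass, contributes $-q^2$.

The agreement can be written as an Euler integral. The orbit space $\IC/SO(2)$ consists of a point with stabilizer $SO(2)$ and an open half-line, of $\chi=-1$, with stabilizer $\IZ_q$. Hence
\begin{equation}
\int_{\IC/SO(2)}\cZ_{G_x}(K)\,d\chi=K-q^2=\cZ_{SO(2)}(K-q^2)\,.
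\end{equation}
Integrating over a representation at a fixed level has the same effect as shifting the level. This is the mechanism that we will generalize.

\subsection{Any Torus, with Background Holonomies}

If $B_0$ is a torus, let $\Det_BK$ be the Gram determinant of $K$ on the lattice $\{\xi\in{\rm Lie}\,B: e^{2\pi\xi}=1\}$. It equals $1$ when $B$ is finite.

Let $A$ be a compact Abelian group, $R\subset A$ a torus, and $g\in A^3$. We think of $R$ as gauged, and of $g$ as background holonomies on $\IT^3$. For an $A$-set $X$ we define
\begin{equation}\label{J}
J_R(X;g,K)=\int_{(X/R)^g}|\pi_0R_x|^2\;\Det_{R_x}K\;d\chi\,,
\end{equation}
where $(X/R)^g$ is the set of $R$-orbits preserved by all three $g_i$. This is a polynomial in $K$, and depends on $g$ only modulo $R^3$. For every orthogonal representation $U$ of $A$, it satisfies
\begin{equation}\label{Jshift}
J_R(X\times U;g,K)=\sigma_U(g)\;J_R(X;g,K-t_U)\,.
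\end{equation}

To prove this, we may take $U$ irreducible, and integrate first over the fibers of the map to $(X/R)^g$. Given an orbit $Rx$ in this set, we multiply the $g_i$ by elements of $R$ so that they fix $x$, and put $B=R_x$. The fiber is then $(U/B)^g$.

If $U$ is a real line, the connected group $R$ acts trivially on it, and $t_U=0$. The fiber is $U^g$, whose Euler characteristic is $\sigma_U(g)$, as required.

If $U=\IC$ with character $q$, then $\sigma_U=1$. The origin of $U$ contributes $|\pi_0B|^2\,\Det_BK$. When $q$ is trivial on $B_0$, the rest of the fiber is either empty or $\IR_+\times S^1$ with a constant stabilizer. It contributes nothing, in agreement with $t_U=0$ on ${\rm Lie}\,B$.

When $q$ is nontrivial on $B_0$, the rest of the fiber is a half-line with stabilizer $B'=\ker q|_B$. Choose a basis of the lattice of $B$ in which $q=(0,\dots,0,m)$ with $m>0$. Then $t_U$ changes only the last diagonal entry of $K$, so
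\begin{equation}
\Det_B(K-t_U)=\Det_BK-m^2\,\Det_{B'}K\,.
\end{equation}
Since $q$ maps $B_0$ onto $U(1)$, the group $B'$ meets every component of $B$, and $B'\cap B_0$ has $m$ components. Thus $|\pi_0B'|=m\,|\pi_0B|$, and the fiber integral is
\begin{equation}
|\pi_0B|^2\,\Det_BK-|\pi_0B'|^2\,\Det_{B'}K=|\pi_0B|^2\,\Det_B(K-t_U)\,.
\end{equation}
This establishes (\ref{Jshift}).

\section{Holonomy Saddles and Higgsing: Any Compact Group}

\subsection{Pure Vector Multiplets}

We first make rule {\bf (3)} explicit, using the familiar description of commuting pairs \cite{BFM}. Let $a,b\in G$ commute, and let $S$ be a maximal torus of $C_G(a,b)$. We call the family of commuting pairs
\begin{equation}
E=aS\times bS
\end{equation}
a {\it sector}, and write $N(E)$ for its stabilizer under conjugation. Appendix A shows that $S$ is a maximal torus of the centralizer of every pair in $E$, that $\Gamma_E=N(E)/S$ is finite, and that there are finitely many conjugacy classes $[E]$. The orbifold of flat connections on $\IT^2$ is the union of the $E/\Gamma_E$.

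For $w\in\Gamma_E$, choose a lift $n_w\in N(E)$ and put $R_w=(S^w)_0$. Let $\Det'(1-w)>0$ be the determinant of $1-w$ on ${\rm Lie}(S/R_w)$. The fixed set $E^w$ is a finite union of cosets $f$ of $R_w\times R_w$. Each of them gives a family $gR_w^3$ of commuting triples, with $g=(a,b,n_w)$ and $(a,b)\in f$. These families play the role of the holonomy saddles of \cite{HY,HLY}.

We project onto $\Gamma_E$ invariants and apply the holomorphic Lefschetz formula \cite{AS}. The element $w$ acts on the Chern-Simons line over $f$ with supertrace $\varphi(g)$. The Chern character of that line integrates to $\Det_{R_w}K$ over $f$, and the flat normal bundle supplies $1/\Det'(1-w)$. Rule {\bf (3)} therefore says that
\begin{equation}\label{pure}
\cZ_G(\lambda)=\sum_{[E]}\frac{1}{|\Gamma_E|}\sum_{w\in\Gamma_E}\;\sum_{f\subset E^w}\frac{\varphi(g)}{\Det'(1-w)}\;\Det_{R_w}K\,.
\end{equation}

For a torus this is $\det K$. For a finite group it is the Dijkgraaf-Witten sum $|G|^{-1}\sum_g\varphi(g)$ \cite{DW}. For $SU(2)$ with $K=2k$ on the coroot, it is $\frac12(2k+4\cdot\frac12)=k+1$. For $O(2)$ with $K=2k$ and $\varphi=1$, six isolated sectors add to this and give $k+7$, the number of primaries of the $c=1$ orbifold \cite{DVVV}.

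\subsection{The Higgsing Identity}

We now place a $G$-set $X$ at each saddle, and define
\begin{equation}\label{ZX}
\cZ_G(X;\lambda)=\sum_{[E]}\frac{1}{|\Gamma_E|}\sum_{w\in\Gamma_E}\;\sum_{f\subset E^w}\frac{\varphi(g)}{\Det'(1-w)}\;J_{R_w}(X;g,K)\,.
\end{equation}
Any other lift of $w$ is $S$-conjugate to an element of $n_wR_w$, so the choice of $g$ does not matter. When $X$ is a point, (\ref{ZX}) is (\ref{pure}). Applying (\ref{Jshift}) to each term gives the {\it level-shift identity}
\begin{equation}\label{shift}
\cZ_G(X\times U;\lambda)=\cZ_G(X;\lambda-U)\,.
\end{equation}

The main result of this section is the {\it Higgsing identity}. For every closed subgroup $H\subset G$, every $H$-set $Y$, and every $\lambda$,
\begin{equation}\label{higgs}
\cZ_G(G\times_HY;\lambda)=\cZ_H(Y;\lambda)\,.
\end{equation}
In particular $\cZ_G(G/H;\lambda)=\cZ_H(\lambda)$.

The saddles of $G$ and of $H$ do not correspond to each other, so (\ref{higgs}) does not hold term by term. For example, let $H=Q_8$ be the quaternion group in $SU(2)$. The quotient of $G/H$ by the Cartan circle is a sphere with generic stabilizer $\IZ_2$ and three points with stabilizer $\IZ_4$. The Weyl reflection contributes nothing, since its fixed sets are circles. The left side is thus $\frac12(-2^2+3\cdot4^2)=22$. The right side counts the conjugacy classes of commuting pairs in $Q_8$, of which there are 22.

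We prove (\ref{higgs}) first at $K=0$, and then reach every other level by means of (\ref{shift}).

\subsubsection*{Orbifold Integrals}

Let $C$ be a compact Lie group, $Y$ a $C$-set, and $Y^\circ\subset Y$ the locus with finite stabilizers. For an invariant function $\psi$ we put
\begin{equation}
\langle Y\orb C\rangle_\psi=\int_{Y^\circ/C}\frac{\psi(y)}{|C_y|}\,d\chi\,.
\end{equation}
For an equivariant map $p:Y\to Y'$, and for a subgroup $D\subset C$ of finite index,
\begin{equation}\label{fubini}
\langle Y\orb C\rangle_\psi=\int_{Y'/C}\big\langle p^{-1}(y')\orb C_{y'}\big\rangle_\psi\,d\chi\,,\qquad
\langle Y\orb C\rangle_\psi=\frac{\langle Y\orb D\rangle_\psi}{[C:D]}\,.
\end{equation}
The first is Fubini's theorem. The second is orbit counting for the action of $C_y$ on $C/D$.

Including a holonomy $c$ along the time circle leads to
\begin{equation}
e_C(Y)_\psi=\big\langle\{(y,c)\in Y\times C:\;cy=y\}\orb C\big\rangle_\psi\,,
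\end{equation}
where $C$ acts on $c$ by conjugation and $\psi$ is a function of $(y,c)$. We need two properties of $e$.

The first concerns a group $B$ whose identity component is a torus $S$. With $n_w$ and $R_w$ defined as before for $w\in\pi_0B$,
\begin{equation}\label{weyl}
e_B(Y)_\psi=\frac{1}{|\pi_0B|}\sum_{w\in\pi_0B}\frac{1}{\Det'(1-w)}\,\big\langle\{(y,c):\;c\in n_wR_w,\;cy=y\}\orb R_w\big\rangle_\psi\,.
\end{equation}
To see this, pass from $B$ to $S$ by the second rule in (\ref{fubini}), and sort the $c$'s by their component $n_wS$. Conjugation by $s\in S$ translates $n_wS/R_w$ by $(w^{-1}-1)s$. This action is transitive, and its stabilizer contains $R_w$ with index $\Det'(1-w)$. The first rule restricts $c$ to the coset $n_wR_w$, and the second reduces the group to $R_w$.

The second property concerns a closed $C$-manifold $F$ that is {\it acyclic}, meaning that it has the rational cohomology of a point. Suppose that $\psi$ is a locally constant function of $c$ alone, and that every stabilizer $C_y$ has an Abelian identity component. Then
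\begin{equation}\label{acyc}
e_C(Y\times F)_\psi=e_C(Y)_\psi\,.
\end{equation}
By fibering over $Y$, it is enough to show that $e_B(F)_\psi=e_B({\rm pt})_\psi$ for $B=C_y$, and for this we use (\ref{weyl}). Let $F^\circ$ be the locus where $R_w$ has finite stabilizers. A point $u\in F^\circ$ whose $R_w$-orbit is preserved by $n_w$ is fixed by exactly $|(R_w)_u|$ elements $c\in n_wR_w$, and each has weight $1/|(R_w)_u|$. The bracket in (\ref{weyl}) is therefore
\begin{equation}\label{lef}
\psi(n_w)\;\chi\big((F^\circ/R_w)^{n_w}\big)=
\begin{cases}\psi(n_w)&\text{if $R_w$ is trivial,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The equality is proved in Appendix B. The result is the same for all acyclic $F$, including the point, and (\ref{acyc}) follows.

\subsubsection*{Vanishing Level}

Let $\cT_G(a,b)$ be the manifold of maximal tori of $C_G(a,b)$. It is the quotient of a flag manifold by its Weyl group. The rational cohomology of the flag manifold is the regular representation of that group, so $\cT_G(a,b)$ is acyclic. The stabilizer of a point $S$ in $C_G(a,b)$ has identity component $S$.

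Consider the $G$-set
\begin{equation}
\cQ_G(X)=\big\{(x,a,b,c,S):\;a,b,c\in G_x\text{ commute},\;S\in\cT_G(a,b),\;cSc^{-1}=S\big\}\,,
\end{equation}
which is semialgebraic when $S$ is recorded by its Lie algebra. We claim that
\begin{equation}\label{Q}
\cZ_G\big(X;(0,\varphi)\big)=\big\langle\cQ_G(X)\orb G\big\rangle_\varphi\,.
\end{equation}

To check this, fiber the right side over the sector $E=aS\times bS$. An element $c$ that commutes with $(a,b)$ normalizes $S$ exactly when it lies in $N(E)$. The right side is thus the sum over $[E]$ of $e_{N(E)}$ of the set $\{(x,a,b):(a,b)\in E,\;x\in X^{a,b}\}$. Formula (\ref{weyl}) turns this into the sum (\ref{ZX}), with $J_{R_w}$ replaced by
\begin{equation}
\big\langle\{(x,g'):\;g'\in gR_w^3,\;g'\text{ fixes }x\}\orb R_w\big\rangle_1\,.
\end{equation}
A point $x$ occurs here if its orbit lies in $(X/R_w)^g$ and its stabilizer $B$ in $R_w$ is finite. It then comes with $|B|^3$ triples $g'$, each of weight $1/|B|$. This is (\ref{J}) at $K=0$, where the determinant removes the infinite stabilizers. So (\ref{Q}) holds.

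Now take $X=G\times_HY$, and fiber $\cQ_G(X)$ over $G/H$. The fiber is the set of $(y,a,b,c,S)$ with $a,b,c\in H_y$, while $S$ still belongs to $\cT_G(a,b)$. We fiber once more over $(a,b)$, and do the same for $\cQ_H(Y)$. Writing $C=C_H(a,b)$ and $\psi=\varphi(a,b,\cdot\,)$, we find
\begin{align}
\cZ_G\big(G\times_HY;(0,\varphi)\big)&=\int_{\Hom(\IZ^2,H)/H}e_C\big(Y^{a,b}\times\cT_G(a,b)\big)_\psi\,d\chi\,,\\
\cZ_H\big(Y;(0,\varphi)\big)&=\int_{\Hom(\IZ^2,H)/H}e_C\big(Y^{a,b}\times\cT_H(a,b)\big)_\psi\,d\chi\,.
\end{align}
Both manifolds of tori are acyclic $C$-manifolds, and their stabilizers in $C$ have Abelian identity components. By (\ref{acyc}), both integrands equal
\begin{equation}
e_C\big(Y^{a,b}\times\cT_G(a,b)\times\cT_H(a,b)\big)_\psi\,.
\end{equation}
This proves (\ref{higgs}) at $K=0$, for all $Y$ and all $\varphi$.

\subsubsection*{Arbitrary Level}

Let $U$ be a complex representation of $G$, regarded as a real one, so that $\sigma_U=1$. We have $(G\times_HY)\times U=G\times_H(Y\times U)$. Apply the case $K=0$ to $Y\times U$, and use (\ref{shift}) for both $G$ and $H$. This gives (\ref{higgs}) at $K=-t_U$.

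At fixed $\varphi$, both sides of (\ref{higgs}) are polynomials in $K$. The forms $t_U$ are closed under addition, so it remains only to show that they span the space of invariant forms.

If they did not, there would be a nonzero invariant $\Omega\in{\rm Sym}^2\fg$ whose Casimir operator is traceless in every $U$. By Schur's lemma it would vanish in every irreducible representation. By the Peter-Weyl theorem it would then vanish as a differential operator on $G$. This is impossible, since its symbol is $\Omega$. The proof of (\ref{higgs}) is complete.

\section{$d=3$ $\cN=1$ Chern-Simons-Matter}

\subsection{Index Theorem}

Let $W$ be gapped, and take $L$ large. Let $\Sigma$ be a compact $G$-set, which is a manifold with corners and is $G$-homotopy equivalent to $\{W\le-L\}$. Let $\Sigma_{(H)}$ be its subset with stabilizer conjugate to $H$. The index theorem states that
\begin{equation}\label{thm}
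\boxed{\;\cI=\cZ_G(\lambda)-\sum_{(H)}\chi\big(\Sigma_{(H)}/G\big)\,\cZ_H(\lambda)\;}
\end{equation}
with $K$ given by (\ref{K}). Equivalently, as a sum over the holonomy saddles of $G$,
\begin{equation}\label{thm2}
\cI=\sum_{[E]}\frac{1}{|\Gamma_E|}\sum_{w\in\Gamma_E}\;\sum_{f\subset E^w}\frac{\varphi(g)}{\Det'(1-w)}\,\Big[\Det_{R_w}K-J_{R_w}(\Sigma;g,K)\Big]\,.
\end{equation}

One can always take $\Sigma$ to be the intersection of $\{W\le-L\}$ with a large ball. If the leading homogeneous part $W_p$ has degree $p\ge2$ and no critical point other than the origin, one can use instead
\begin{equation}\label{link}
\Sigma=\{x\in V:\;|x|=1,\;W_p(x)\le0\}\,.
\end{equation}
The rest of this subsection proves these statements.

\subsubsection*{The Morse Theory of Gauge Orbits}

For a $G$-set $X$, let $[X]$ denote the collection of numbers $\chi(X_{(H)}/G)$. We use three known facts.
\begin{itemize}
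\item An invariant smooth function can be approximated, with its derivatives on compact sets, by invariant functions whose critical orbits are nondegenerate \cite{Was}.
\item If such a function obeys the Palais-Smale condition, its sublevel sets change only at critical orbits. Up to $G$-homotopy, each orbit attaches the disc bundle $G\times_HD(N_-)$ along its sphere bundle \cite{Was}.
\item On finite $G$-complexes, which include compact $G$-manifolds, $[X]$ depends only on the $G$-homotopy type \cite{tD}.
\end{itemize}

Choose a ball outside which $|dW|\ge\epsilon$. By the first fact and a cutoff, we can deform $W$ within a slightly larger ball so that its critical orbits are nondegenerate. Fix any such deformation, and let $L$ exceed the absolute values of both functions on the larger ball. The set $\{W\le-L\}$ is unchanged, and the gap implies the Palais-Smale condition.

By the second fact, $V$ is built from $\Sigma$ by attaching one disc bundle for each vacuum. Since $V$ contracts equivariantly to a point, the third fact gives
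\begin{equation}\label{euler}
[{\rm pt}]=[\Sigma]+\sum_{\text{critical orbits}}[G\times_HN_-]\,.
\end{equation}

We now apply Fubini's theorem to the maps $(X/R_w)^g\to X/G$ in (\ref{ZX}), and use (\ref{higgs}) on each orbit. For every $G$-set $X$, this gives
\begin{equation}\label{linear}
\cZ_G(X;\lambda)=\sum_{(H)}\chi\big(X_{(H)}/G\big)\,\cZ_H(\lambda)\,.
\end{equation}
So $\cZ_G(X;\lambda)$ is a linear function of $[X]$, and can be applied to (\ref{euler}). The Higgsing and level-shift identities evaluate each term of the sum as
\begin{equation}\label{cell}
\cZ_G(G\times_HN_-;\lambda)=\cZ_H(N_-;\lambda)=\cZ_H(\lambda-N_-)\,,
\end{equation}
which is the contribution of that vacuum to (\ref{vac}). Therefore $\cI=\cZ_G(\lambda)-\cZ_G(\Sigma;\lambda)$, whichever deformation was chosen. With (\ref{linear}) this is (\ref{thm}), and with (\ref{ZX}) it is (\ref{thm2}).

\subsubsection*{The Choice of $\Sigma$}

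Since $-L$ is a regular value, $\{W\le-L\}$ is a manifold with boundary. The polynomial $|x|^2$ has finitely many critical values on this manifold and on its boundary. Beyond the largest of them, an invariant vector field tangent to the boundary retracts the manifold onto its intersection with a ball.

This is the only place where the proof of (\ref{thm}) needs $W$ to be a polynomial. The formula holds for any smooth gapped $W$ that admits a compact model $\Sigma$.

Suppose next that $W_p$ is nondegenerate, so that $|dW_p|\ge c|x|^{p-1}$. Let $\beta$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\begin{equation}
W'=W_p+\beta(|x|/\rho)\,(W-W_p)\,.
\end{equation}
For $|x|\ge\rho$, the gradient of the second term is $O(|x|^{p-2})$ uniformly in $\rho$. For large $\rho$, the function $W'$ therefore has the same vacua as $W$. It agrees with $W_p$ outside a ball, so $W$ and $W_p$ have the same index.

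The set $\{W_p\le-L\}$ is radially equivalent to the part of the unit sphere where $W_p<0$. By Euler's identity, zero is a regular value of $W_p$ on the sphere, so this part is equivalent to its closure (\ref{link}). This finishes the proof.

\subsection{Wall-Crossing and Large Level}

In the space of leading terms $W_p$, the walls lie where zero is a critical value on the unit sphere. Suppose that a nondegenerate critical orbit $G/H$ on the sphere descends through zero, and let $N_-$ be its negative space within the sphere. Then $\Sigma$ acquires the disc bundle $G\times_HD(N_-)$, and (\ref{cell}) gives
\begin{equation}\label{wall}
\Delta\cI=-\,\cZ_H(\lambda-N_-)\,.
\end{equation}
An ascending orbit gives the opposite sign, and simultaneous crossings add.

Without gauge fields and for even $p$, antipodal points cross together, and we recover the jump $\pm2$ of \cite{GHY}. For $SU(N)$ with one fundamental and $W=m|\Phi|^2$, the whole sphere $SU(N)/SU(N-1)$ crosses at $m=0$. The jump is the index of the $SU(N-1)$ vacuum that was found in \cite{BGKS} to come in from infinity.

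Formula (\ref{thm2}) also shows that $\cI$ is a polynomial in $K$ at fixed $\varphi$. For connected $G$ of rank $r$, its degree is at most $r$. The part of degree $r$ comes only from the sector $T\times T$, the element $w=1$, and the $T$-fixed points. Hence
\begin{equation}\label{large}
\cI=\frac{\Det_TK}{|\cW|}\,\big(1-\chi(\Sigma^T)\big)+O(K^{r-1})\,.
\end{equation}
The factor $1-\chi(\Sigma^T)$ is the index of the ungauged theory of the zero-weight fields $V^T$, so (\ref{large}) generalizes the first term of (\ref{GHY}). If $V$ has no zero weight, this factor is $1$. For every gapped $W$, supersymmetry is then unbroken once a nondegenerate level is scaled up far enough.

\subsection{Reduction to the Cartan Torus}

For a torus $R$ there is a single saddle, and the theorem reads
\begin{equation}\label{torus}
\cI_R=\Det_RK-\int_{\Sigma/R}|\pi_0R_x|^2\,\Det_{R_x}K\;d\chi\,.
\end{equation}
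For unitary and symplectic groups, these Abelian indices determine the full one.

\subsubsection*{A Sum over the Weyl Group}

Let $G$ be a product of groups $U(N)$, $SU(N)$ and $Sp(N)$. Every Abelian subgroup then lies in a maximal torus. So $T\times T$ is the only sector, and $\varphi=1$.

The holonomies $g$ also drop out of $J_{R_w}$. Indeed, let $T'$ be a maximal torus containing $R_w$ and $g$, and consider an orbit $T'/B$. Its quotient by $R_w$ is the torus $T'/R_wB$, on which $g$ acts by translations. Whatever $g$ is, the fixed set has $\chi=1$ if this torus is a point, and $\chi=0$ otherwise. Thus $J_{R_w}(X;g,K)=\cZ_{R_w}(X;K)$, and (\ref{thm2}) becomes
\begin{equation}\label{weylsum}
\cI_G=\frac{1}{|\cW|}\sum_{w\in\cW}\frac{|\pi_0T^w|^2}{\Det'(1-w)}\;\cI_{R_w}\,.
\end{equation}
Here $\cI_{R_w}$ is the index with the same $V$, $W$ and $K$, when only $R_w$ is gauged.

For $U(N)$, a permutation with $m_j$ cycles of length $j$ has a connected fixed torus $R_m$, with one circle for each cycle, and $\Det'(1-w)=\prod_jj^{m_j}$. Therefore
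\begin{equation}
\cI_{U(N)}=\sum_{\sum_jjm_j=N}\;\prod_j\frac{1}{m_j!\,j^{2m_j}}\;\cI_{R_m}\,.
\end{equation}
The weights $1/j^2$ are those familiar from rational invariants in quantum mechanics with four supercharges \cite{MPS,LeeYi}.

\subsubsection*{A Differential Operator in the Level}

Now let $G=SU(r+1)$ or $Sp(r)$, and write $K=kK_1$, where $K_1$ is the level-one form. We will trade all the subtori in (\ref{weylsum}) for derivatives in $k$.

Regard $T\times T$ as the complex torus of flat connections on $\IT^2$, with coordinates $u^i,v^i$ of unit period, and let $\omega=(K_1)_{ij}\,du^i\wedge dv^j$. For a closed subgroup $B\subset T$, let $\delta_B$ be the cohomology class dual to the complex submanifold $B\times B$. Then $\int\delta_B\,e^{k\omega}=|\pi_0B|^2\,\Det_BK$. For every subtorus $R$ and every $T$-set $X$,
\begin{equation}\label{coh}
\cZ_R(X;K)=\int_{T\times T}\delta_R\;c(X)\;e^{k\omega}\,,\qquad c(X)=\int_{X/T}\delta_{T_x}\,d\chi\,.
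\end{equation}
It suffices to check this for $X=T/B$. If $RB=T$, then $X/R$ is a point with stabilizer $R\cap B$. The two submanifolds meet transversally, so $\delta_R\,\delta_B=\delta_{R\cap B}$. If $RB\ne T$, then $\chi(X/R)=0$, and $R\times R$ can be translated off $B\times B$, so both sides vanish.

When $X$ is a $G$-set, $c(X)$ is Weyl invariant. We have $H^*(T\times T;\IR)=\Lambda\ft^*\otimes\Lambda\ft^*$. By a theorem of Steinberg \cite{GP}, the exterior powers of the reflection representation of an irreducible Weyl group are absolutely irreducible and pairwise inequivalent. So there is one invariant class in each even degree, and the invariants are the polynomials in $\omega$.

In particular, $1-c(\Sigma)=P(\omega)$ for some polynomial $P$. By (\ref{coh}), $\cI_R=P(\partial_k)\,\Det_RK$ with the same $P$ for every $R$. Inserting this in (\ref{weylsum}), and comparing with the same sum for the pure theory, we get
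\begin{equation}\label{P}
\cI_G=P(\partial_k)\,\cZ_G(k)\,,\qquad\cI_T=P(\partial_k)\,\cZ_T(k)\,.
\end{equation}

For these groups the flat connections form $\mathbb{CP}^r$, and $\cZ_G(k)=\binom{k+r}{r}$ \cite{W99}. The determinant of $K_1$ is $r+1$ for $SU(r+1)$ and $2^r$ for $Sp(r)$, so $\cZ_T(k)=|\cW|\,k^r/r!$ in both cases. The Riemann-Roch formula on $\mathbb{CP}^r$ can be written as
\begin{equation}
\binom{k+r}{r}=\left(\frac{\partial_k}{1-e^{-\partial_k}}\right)^{r+1}\frac{k^r}{r!}\,.
\end{equation}
This operator commutes with $P(\partial_k)$, so it also takes $\cI_T/|\cW|$ to $\cI_G$, at equal $k$.

Finally, $t_\fg=(r+1)K_1$. At equal ultraviolet level $\kappa$, (\ref{K}) shows that $k$ is larger in the $T$ theory by $(r+1)/2$. This shift absorbs a factor $e^{(r+1)\partial_k/2}$, and leaves
\begin{equation}\label{Ahat}
\boxed{\;\cI_G(\kappa)=\frac{1}{|\cW|}\left(\frac{\partial_\kappa/2}{\sinh(\partial_\kappa/2)}\right)^{r+1}\cI_T(\kappa)\;}
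\end{equation}
as announced in (\ref{Ahat0}). Here $\cI_T(\kappa)$ is the polynomial (\ref{torus}), so the series terminates, and $\kappa K_1$ need not be a properly quantized level for $T$. The first two cases are
\begin{equation}\label{low}
\cI_{SU(2)}=\tfrac12\,\cI_T\,,\qquad\cI_{SU(3)}=\tfrac16\big(1-\tfrac18\partial_\kappa^2\big)\,\cI_T\,.
\end{equation}
Thus every $SU(2)_\kappa$ theory has half the index of the $SO(2)_{2\kappa}$ theory with the same matter and superpotential.

\subsection{Examples}

\subsubsection*{$SO(2)$ with a Radial Superpotential}

For $SO(2)$ we have $K=\kappa+\frac12\sum_Iq_I^2$, and for any gapped $W$,
\begin{equation}\label{so2}
\cI=K\,d_0-\sum_{n\ge1}n^2\,\chi\big(\Sigma_{(\IZ_n)}/SO(2)\big)\,,\qquad d_0=1-\chi\big(\Sigma^{SO(2)}\big)\,.
\end{equation}

If $W$ is radial, the flavor torus acts on $\Sigma/SO(2)$. Points with two or more nonzero $\Phi_I$ lie on flavor orbits of positive dimension, and drop out of $\chi$. Let $1-d_I$ be the Euler characteristic of the part of $\Sigma/SO(2)$ where $\Phi_J=0$ for all $J\ne I$. Then
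\begin{equation}
\cI=\kappa\,d_0+\sum_I\frac{q_I^2}{2}\,(2d_I-d_0)\,.
\end{equation}
This has the form (\ref{GHY}), with $d_0=\Omega_{\rm neutral}$ and with $2d_I-d_0$ in place of the sum over domains. No Pfaffian identity was needed.

Without neutral fields, $d_0=1$, and $2d_I-1$ is the sign of $W$ far out along the $I$-th axis. With one neutral field $P$, take $W=P(\sum_Iq_I|\Phi_I|^2-\xi)+\frac12mP^2$ and $q_I>0$. In each half-plane $(|\Phi_I|^2,P)$, the negative region has one contractible component for $m>0$ and two for $m<0$. So $\cI=\sgn(m)\,\kappa-\frac12\sum_Iq_I^2$. Both results agree with \cite{GHY}, the second in the regime where $|m|$ dominates the one-loop term.

\subsubsection*{$SO(2)$ with a Non-Radial Superpotential}

Take $N_f$ fields of unit charge, with
\begin{equation}
W=\sum_{I<N_f}\big|\Phi_I^2-\Phi_{N_f}^2\big|^2-\varepsilon\Big(\sum_I|\Phi_I|^2\Big)^2\,.
\end{equation}
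On $\mathbb{CP}^{N_f-1}$, the first term vanishes only at the points $[\pm1:\dots:\pm1:1]$, which are nondegenerate minima. For small $\varepsilon>0$, the set $\Sigma/SO(2)$ is a union of $2^{N_f-1}$ disjoint balls, and (\ref{so2}) gives
\begin{equation}
\cI=\kappa+\frac{N_f}{2}-2^{N_f-1}\,.
\end{equation}
Every radial superpotential for these fields has $|\cI-\kappa|\le N_f/2$. For $N_f\ge3$, this theory therefore lies in a chamber that contains no radial superpotential. It was argued in \cite{GHY} that imposing the flavor torus is harmless for the index. That is true only of the chambers in which it can be imposed.

\subsubsection*{Four Non-Abelian Cubic Models}

Let $V$ consist of the traceless Hermitian $3\times3$ matrices over $\IR$, $\IC$, $\mathbb{H}$ or $\mathbb{O}$, and let $W=\tr X^3+\cdots$. The gauge groups are $SU(2)$, $SU(3)$, $Sp(3)$ and $F_4$, respectively. The unit sphere modulo $G$ is an interval, along which $\tr X^3$ is monotonic, with a projective plane $G/H$ at each end. So $\Sigma$ retracts onto $G/H$, and
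\begin{equation}
\cI=\cZ_G(k)-\cZ_H(k)\,.
\end{equation}
The first three cases are as follows.
\begin{equation}
\begin{array}{c|c|c|c|c|c}
G&V&H&k&\cZ_H&\cI\\ \hline
SU(2)&{\bf 5}&N(T)&\kappa+4&k+7&-6\\
SU(3)&{\bf 8}&U(2)&\kappa&\frac32k(k+1)&1-\kappa^2\\
Sp(3)&{\bf 14}&Sp(2)\times Sp(1)&\kappa-1&(k+1)\binom{k+2}{2}&\frac13\kappa(1-\kappa^2)
\end{array}
\end{equation}
For $F_4$ with the ${\bf 26}$, we have $H=Spin(9)$ and $k=\kappa-3$. Counting the integrable weights of the two groups gives
\begin{align}
\sum_{k\ge0}\cI\,z^k&=\frac{1}{(1-z)^2(1-z^2)^2(1-z^3)}-\frac{1}{(1-z)^3(1-z^2)^2}\nonumber\\
&=\frac{-z}{(1-z)^3(1-z^2)(1-z^3)}\,.
\end{align}

These results allow three checks. First, parity combined with $X\to-X$ preserves the cubic term, so $|\cI|$ must be even in $\kappa$. Formula (\ref{thm}) does not make this manifest, but it holds in the table. It also holds for $F_4$. The exponents in the last denominator add up to $8$, so the quasi-polynomial is symmetric about $k-1=-4$, which is $\kappa=0$.

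Second, we can compute through the Cartan torus. For $SU(2)$, the circle acts on $\mathbb{RP}^2$ with one fixed point, an open interval of $\IZ_2$ orbits, and one $\IZ_4$ orbit. Hence $\cI_T=4-16=-12$. For $SU(3)$, put $k'=\kappa+\frac32$. By (\ref{Jshift}), the three cells of $\mathbb{CP}^2$ contribute $3k'^2$, $3k'^2-6k'$ and $3k'^2-12k'+9$. Hence
\begin{equation}
\cI_T=3k'^2-9(k'-1)^2=\tfrac92-6\kappa^2\,.
\end{equation}
Formula (\ref{low}) then returns $-6$ and $1-\kappa^2$.

Third, we can count vacua directly in the $SU(2)$ model, with $W=\tr X^3-\tr X^2$. At the origin $N_-=V$, with $t_V=10K_1$ and $\sigma_V=-1$, and the contribution is $-(k-9)$. The other vacuum has the disconnected group $H=N(T)$. Its $N_-$ is a plane of charge $4$, on which the second component of $H$ acts by reflections. In (\ref{pure}), the level drops from $2k$ to $2k-16$, and $\sigma_{N_-}$ reverses the sign of every other saddle. The contribution is $(k-8)-1-6=k-15$, and the two vacua add up to $-6$.

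\appendix

\section{Sectors and Signs}

Let $E=aS\times bS$ be a sector, and let $(a',b')\in E$. A torus that contains $S$ and commutes with $(a',b')$ also commutes with $(a,b)$, and so equals $S$. Thus $S$ is a maximal torus of $C_G(a',b')$.

Next let $\xi$ lie in the Lie algebra of $N(E)$. It commutes with $\fs={\rm Lie}\,S$, because a connected group acts trivially on a torus that it normalizes. It also satisfies $({\rm Ad}_a-1)\xi\in\fs$. The image of ${\rm Ad}_a-1$ is orthogonal to its kernel, which contains $\fs$, so ${\rm Ad}_a\xi=\xi$. The same holds for $b$, and maximality gives $\xi\in\fs$. Hence $\Gamma_E$ is finite.

The conjugation action on $G\times G$ has finitely many orbit types, so there are finitely many $S$ up to conjugacy. For a given $S$, a sector is a commuting pair in $M=C_G(S)/S$, and its centralizer in $M$ is finite by the previous paragraph. The resulting action of $\IZ^2$ on ${\rm Lie}\,M$ contains no trivial character, so $H^1(\IZ^2,{\rm Lie}\,M)=0$. By Weil's rigidity theorem \cite{Weil}, this vanishing makes the conjugacy class of the pair open in $\Hom(\IZ^2,M)$. The class is also closed, and a real algebraic set has finitely many components. So there are finitely many classes of sectors.

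Finally, consider the joint spectrum of a commuting triple $g$ on $U\otimes\IC$. It is a finite subset of $U(1)^3$ that is invariant under complex conjugation. Under a small change of $g$, the total multiplicity in a small neighborhood of $(1,1,1)$ stays constant. The eigenvalues in that neighborhood other than $(1,1,1)$ come in conjugate pairs. Hence $\sigma_U(g)$ is locally constant.

\section{Torus Actions on Acyclic Manifolds}

Here we prove (\ref{lef}). Write $R=R_w$ and $n=n_w$. Some power of $n$ lies in $S^w$, and a further power lies in $R$, so $n$ acts on $F^\circ/R$ with finite order. The Lefschetz formula for maps of finite order gives
\begin{equation}\label{lefB}
\chi\big((F^\circ/R)^n\big)=\sum_i(-1)^i\,\tr\big(n\,\big|\,H^i_c(F^\circ/R;\IQ)\big)\,.
\end{equation}
If $R$ is trivial, then $F^\circ=F$ is acyclic, and the right side is $1$.

Suppose that $R$ is nontrivial. For any torus acting on a closed manifold, the fixed set has the same Euler characteristic as the manifold, and its total rational Betti number is no larger \cite{Borel}. So $F^{R'}$ is nonempty and acyclic for every subtorus $R'\subset R$.

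The complement $F\setminus F^\circ$ is a finite, nonempty union of such sets, with $R'$ nontrivial. All of their intersections are of the same kind, since $F^{R'}\cap F^{R''}=F^{R'R''}$. By the Mayer-Vietoris sequence the union is acyclic, and therefore $H^*(F,F\setminus F^\circ;\IQ)=0$.

The spectral sequence of the Borel construction then gives $H^*_R(F,F\setminus F^\circ;\IQ)=0$. Since $R$ acts on $F^\circ$ with finite stabilizers, this group equals $H^*_c(F^\circ/R;\IQ)$. The right side of (\ref{lefB}) therefore vanishes, as claimed.

\begin{thebibliography}{99}

\bibitem{W82} E.~Witten, ``Constraints on supersymmetry breaking,'' Nucl.\ Phys.\ B {\bf 202} (1982) 253.

\bibitem{GHY} D.~Ghim, C.~Hwang and P.~Yi, ``Generalized Euler index, holonomy saddles, and wall-crossing,'' arXiv:1909.11092.

\bibitem{Wmorse} E.~Witten, ``Supersymmetry and Morse theory,'' J.\ Diff.\ Geom.\ {\bf 17} (1982) 661.

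\bibitem{W99} E.~Witten, ``Supersymmetric index of three-dimensional gauge theory,'' hep-th/9903005.

\bibitem{Smilga} A.~V.~Smilga, ``Witten index in $\cN=1$ and $\cN=2$ SYMCS theories with matter,'' arXiv:1308.5951.

\bibitem{BGKS} V.~Bashmakov, J.~Gomis, Z.~Komargodski and A.~Sharon, ``Phases of $\cN=1$ theories in 2+1 dimensions,'' arXiv:1802.10130.

\bibitem{BB} F.~Benini and S.~Benvenuti, ``$\cN=1$ dualities in 2+1 dimensions,'' arXiv:1803.01784.

\bibitem{GKW} D.~Gaiotto, Z.~Komargodski and J.~Wu, ``Curious aspects of three-dimensional $\cN=1$ SCFTs,'' arXiv:1804.02018.

\bibitem{CRS} C.~Choi, M.~Ro\v{c}ek and A.~Sharon, ``Dualities and phases of 3d $\cN=1$ SQCD,'' arXiv:1808.02184.

\bibitem{BK} V.~Bashmakov and H.~Khachatryan, ``Notes on $\cN=1$ QCD$_3$ with baryon superpotential,'' arXiv:1911.10034.

\bibitem{SS} A.~Sharon and T.~Sheaffer, ``Full phase diagram of a UV completed $\cN=1$ Yang-Mills-Chern-Simons matter theory,'' arXiv:2010.14635.

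\bibitem{BG} V.~Bashmakov and N.~Gorini, ``Phases of $\cN=1$ quivers in 2+1 dimensions,'' arXiv:2109.11862.

\bibitem{IS} K.~Intriligator and N.~Seiberg, ``Aspects of 3d $\cN=2$ Chern-Simons-matter theories,'' arXiv:1305.1633.

\bibitem{CK} C.~Closset and O.~Khlaif, ``On the Witten index of 3d $\cN=2$ unitary SQCD with general CS levels,'' arXiv:2305.00534.

\bibitem{Was} A.~G.~Wasserman, ``Equivariant differential topology,'' Topology {\bf 8} (1969) 127.

\bibitem{tD} T.~tom Dieck, {\it Transformation Groups}, de Gruyter (1987), Chapter IV.

\bibitem{Geba} K.~G\c{e}ba, ``Degree for gradient equivariant maps and equivariant Conley index,'' in {\it Topological Nonlinear Analysis II}, Birkh\"auser (1997).

\bibitem{Groj} I.~Grojnowski, ``Delocalised equivariant elliptic cohomology,'' in {\it Elliptic Cohomology}, Cambridge University Press (2007) 114.

\bibitem{BET} D.~Berwick-Evans and A.~Tripathy, ``A model for complex analytic equivariant elliptic cohomology from quantum field theory,'' arXiv:1805.04146.

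\bibitem{GM} D.~Gepner and L.~Meier, ``On equivariant topological modular forms,'' arXiv:2004.10254.

\bibitem{BZ} M.~Bullimore and D.~Zhang, ``3d $\cN=4$ gauge theories on an elliptic curve,'' arXiv:2109.10907.

\bibitem{DN} M.~Dedushenko and N.~Nekrasov, ``Interfaces and quantum algebras, I: stable envelopes,'' arXiv:2109.10941.

\bibitem{LY} Y.-H.~Lin and M.~Yamashita, ``Topological elliptic genera I: the mathematical foundation,'' arXiv:2412.02298.

\bibitem{GKMP} S.~Gukov, V.~Krushkal, L.~Meier and D.~Pei, ``A new approach to (3+1)-dimensional TQFTs via topological modular forms,'' arXiv:2509.12402.

\bibitem{GLM} S.~M.~Gusein-Zade, I.~Luengo and A.~Melle-Hern\'andez, ``Higher order orbifold Euler characteristics for compact Lie group actions,'' arXiv:1405.1237.

\bibitem{Viro} O.~Ya.~Viro, ``Some integral calculus based on Euler characteristic,'' Lecture Notes in Math.\ {\bf 1346} (1988) 127.

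\bibitem{Redlich} A.~N.~Redlich, ``Parity violation and gauge noninvariance of the effective gauge field action in three dimensions,'' Phys.\ Rev.\ D {\bf 29} (1984) 2366.

\bibitem{BFM} A.~Borel, R.~Friedman and J.~W.~Morgan, ``Almost commuting elements in compact Lie groups,'' math/9907007.

\bibitem{HY} C.~Hwang and P.~Yi, ``Twisted partition functions and $H$-saddles,'' JHEP {\bf 06} (2017) 045.

\bibitem{HLY} C.~Hwang, S.~Lee and P.~Yi, ``Holonomy saddles and supersymmetry,'' arXiv:1801.05460.

\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer, ``The index of elliptic operators: III,'' Ann.\ Math.\ {\bf 87} (1968) 546.

\bibitem{DW} R.~Dijkgraaf and E.~Witten, ``Topological gauge theories and group cohomology,'' Commun.\ Math.\ Phys.\ {\bf 129} (1990) 393.

\bibitem{DVVV} R.~Dijkgraaf, C.~Vafa, E.~Verlinde and H.~Verlinde, ``The operator algebra of orbifold models,'' Commun.\ Math.\ Phys.\ {\bf 123} (1989) 485.

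\bibitem{MPS} J.~Manschot, B.~Pioline and A.~Sen, ``Wall crossing from Boltzmann black hole halos,'' arXiv:1011.1258.

\bibitem{LeeYi} S.-J.~Lee and P.~Yi, ``Witten index and noncompact dynamics,'' arXiv:1602.03530.

\bibitem{GP} M.~Geck and G.~Pfeiffer, {\it Characters of Finite Coxeter Groups and Iwahori-Hecke Algebras}, Oxford University Press (2000), Section 5.1.

\bibitem{Weil} A.~Weil, ``Remarks on the cohomology of groups,'' Ann.\ Math.\ {\bf 80} (1964) 149.

\bibitem{Borel} A.~Borel, {\it Seminar on Transformation Groups}, Princeton University Press (1960).

\end{thebibliography}

\end{document}
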